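# The saddle surplus of Ginibre polynomials and stationary random analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dennis and Hannay argued, by mean-field electrostatics, that the density of saddles minus zeros of the Ginibre characteristic polynomial decays as $1/\pi|z|^4$. This law is proved here pointwise, uniformly in the degree, and together with the deficit at the edge of the spectrum. For the $k$th derivative it becomes $k^2/\pi|z|^4$. For random analytic functions with a stationary electric field the surplus is identified exactly. The integrated law then follows from screening, without repulsion; when the zeros do repel, the next term is fixed by the mean square field at a zero. For independent zeros the surplus is a gaussian bump of width $\sqrt{\log N}$, with the same integrated tail.

---

The zeros of a random polynomial $f$ and its saddles, the zeros of $f'$, tend to come in close pairs, so their mean densities $\sigma$ and $\rho$ nearly cancel. Two standard examples, both with $\sigma=1/\pi$ in the bulk, are the chaotic analytic function (caf) $\sum\xi_nz^n/\sqrt{n!}$ and the characteristic polynomial of an $N\times N$ Ginibre matrix. The $\xi_n$ and the matrix entries are independent standard complex gaussians. Let $\mathcal N(r)$ be the mean number of saddles minus zeros in $|z|<r$. The following is known.

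- Dennis and Hannay (2003) computed $\rho-\sigma=1/\pi(1+r^2)^2$ for the caf. From numerics and an argument neglecting fluctuations, they predicted
$$\rho-\sigma\approx 1/\pi r^4,\qquad \mathcal N(r)\approx1-1/r^2\tag{1}$$
for Ginibre polynomials, and for any uniform, screened zeros with quadratic repulsion. They left open the effect of fluctuations, the next order, and the form of $\mathcal N$ for independent zeros.
- Pairing has been proved for gaussian polynomials (Hanin 2015) and for independent zeros (Hanin 2017). In the latter case the leading fluctuation of the bond joining a pair is also known (Kabluchko and Seidel 2019, O'Rourke and Williams 2020). These results do not reach (1): a bond has length about $1/r$, so the density in (1) is of fourth order in it.
- The stationary point processes which have a stationary electric field were characterised by Sodin, Wennman and Yakir (2023).

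Here we prove (1) and answer the three open questions. Fix $k\ge1$, let $\rho_k$ be the mean density of zeros of $f^{(k)}$, and let $\mathcal N_k(r)$ be the integral of $\rho_k-\sigma$ over $|z|<r$. For the Ginibre polynomial, $\pi\sigma(r)=e^{-r^2}\sum_{j<N}r^{2j}/j!$.

**Theorem 1.** *Fix $x_0\ge0$ and $\tau>0$. For the Ginibre polynomial, uniformly in all sufficiently large $N$ and in $1\le r\le\sqrt N+x_0$,*
$$\rho_k-\sigma=\frac{k^2}{\pi r^4}+\frac{k\sigma'(r)}{r}+O(\eta),\tag{2}$$
$$\mathcal N_k(r)=k\,(2\pi\sigma(r)-1)-\frac{k^2}{r^2}+O(r\eta).\tag{3}$$
*Here $\eta=r^{-5+\tau}+r^{-2+\tau}e^{-cd^2}$, with $d=\max(\sqrt N-r,0)$ and $c>0$ a constant.*

For $r\le\sqrt N-C\sqrt{\log N}$ the surplus density is therefore $k^2/\pi r^4+O(r^{-5+\tau})$. The second term of (2) is the edge deficit: at $r=\sqrt N+x$ it gives $\sqrt N(\rho_k-\sigma)\to-k\sqrt2\,\pi^{-3/2}e^{-2x^2}$.

For the general result we use the field of the zeros and their neutralising background, and a monic polynomial of degree $k$ built from it. With $\partial=\partial/\partial z$, these are
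$$V(z)=\frac{f'(z)}{f(z)}-\bar z,\qquad P_z(w)=(w+V+\partial)^k1=\frac{(w-\bar z+\partial)^kf(z)}{f(z)}.\tag{4}$$
Thus $f^{(k)}(z)/f(z)=P_z(\bar z)$. Call a random entire function *stationary* if its zeros are simple, with density $1/\pi$, and the law of $V$ is translation invariant. At a zero $\zeta$ write
$$f(\zeta+u)=f'(\zeta)e^{\bar\zeta u}\,u\,G(u),\qquad G(u)=1+a_1u+a_2u^2+\cdots.\tag{5}$$
The coefficient $a_1$ is the field at $\zeta$ due to the other zeros and the background. Its mean square per zero is $\kappa=\langle\sum_{|\zeta|<1}|a_1|^2\rangle$.

**Theorem 2.** *Let $f$ be stationary, and put $B=1+\int_{|z|<6}|V|\,d^2z$.*

*(a) If $\langle B\rangle<\infty$, then $\rho_k-\sigma$ is the mean counting measure of the complex conjugates of the roots of $P_0$. It is therefore positive, with total mass $k$. In particular, $\mathcal N_1(r)=\mathbb P(|V(0)|<r)$.*

*(b) If $\langle B^2\rangle<\infty$, then $\mathcal N_k(r)=k-k^2/r^2+o(r^{-2})$.*

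*(c) Suppose that all moments of $B$ are finite, and that the two-point correlation function $g$ is $O(s^\beta)$ at separations $s\le1$, for some $\beta>0$. Then, for $0<\gamma<\min(\beta,1)$,*
$$\mathcal N_k(r)=k-\frac{k^2}{r^2}+\frac{2k^2(k-\kappa)}{r^4}+O(r^{-4-\gamma}).\tag{6}$$
*The $N\to\infty$ Ginibre function satisfies these hypotheses with $\beta=2$ and $\kappa=1$.*

We shall see that (b) applies to every simple stationary point process which obeys the screening relation $\sigma\int(g-1)=-1$ and has $\int|g-1|\log(2+|u|)\,d^2u<\infty$. Independent zeros do not screen, and they behave differently.

**Theorem 3.** *Let the $N\ge2$ zeros of $f$ be independent and uniform in $|z|<\sqrt N$. Put $M(z)=\bar z\min(1,N/|z|^2)$ and $A=\sum_{j=2}^N(r-z_j)^{-1}$. Then*
$$\mathcal N_1(r)=r\,\langle M(r+1/A)-M(r)\rangle.\tag{7}$$
*As $N\to\infty$, $\mathcal N_1(r)=1-e^{-r^2/\log N}+o(1)$ uniformly for $r\le N^{1/40}$, and $r^2(1-\mathcal N_1(r))\to1$ uniformly for $\log N\le r\le N^{1/40}$.*

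In the proofs, $C$ and $c$ are positive constants. They may depend on $k,x_0,\tau$ and on the orders of moments and derivatives, but never on $N$ or on position. We fix a smooth radial cutoff $\chi$, equal to 1 for $|u|\le1$ and to 0 for $|u|\ge2$.

We begin with some deterministic facts. Choose a centre $z_0$, let $D_j$ be the disk of radius $j$ about it, and let $n$ be the number of zeros in $D_5$. For $z\in D_4$ and a zero $\zeta\in D_3$, put
$$B=1+\int_{D_6}|V|,\qquad S(z)=\sum_{z_j\in D_5}\frac1{|z-z_j|},\qquad L=B+\sum_{z_j\in D_5\setminus\{\zeta\}}\frac1{|\zeta-z_j|}.$$
We give the coefficient $a_j$ in (5) the *weight* $j$.

**Lemma 1.** *(i) We have $n\le CB$, and*
$$f(z)=e^{\bar z_0(z-z_0)+H(z)}\prod_{z_j\in D_5}(z-z_j),\qquad |H^{(m)}|\le CB\ \text{ on }D_4\quad(m\ge1).\tag{8}$$

*(ii) For $z\in D_4$, every root of $P_z$ has modulus at most $C(B+S(z))$.*

*(iii) There are $c',c''>0$ such that, for $|\epsilon|\le c'/L$, the equation $(1+\epsilon\partial_u)^k(uG)=0$ has exactly one solution in $|u|\le c''/L$. This solution, the bond, is*
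$$b(\epsilon)=-k\epsilon+ka_1\epsilon^2+\sum_{m\ge3}b_m\epsilon^m.\tag{9}$$
*The coefficient of $\epsilon^m$ is a fixed polynomial in the $a_j$, homogeneous of weight $m-1$, and has modulus at most $C^mL^{m-1}$.*

*Proof.* Testing $\bar\partial V=\pi\sum\delta_{z_j}-1$ against a cutoff supported in $D_6$ gives $n\le CB$. The function $H'=V+\bar z-\bar z_0-\sum_{D_5}(z-z_j)^{-1}$ is analytic in $D_5$, with $L^1$ norm at most $CB$. Cauchy's estimates now give (i).

By (8), the coefficient of $w^{k-m}$ in $P_z$ is $O((B+S)^m)$, which gives (ii).

Also by (8), $|G(u)|\le e^{CL|u|}$ for $|u|\le1$. So $F(v)=vG(v/L)$ is uniformly bounded in the unit disk and equals $v+O(v^2)$. The equation in (iii) is $(1+L\epsilon\partial_v)^kF=0$, with $v=Lu$. For $L|\epsilon|$ small, Rouché's theorem gives a unique root in a small fixed disk, and this root is analytic in $L\epsilon$. Cauchy's estimates bound its coefficients. They are found recursively as polynomials in the $a_j$, and rescaling $u$ and $\epsilon$ together shows their homogeneity. To second order the equation is
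$$u+k\epsilon+a_1\big(u^2+2k\epsilon u+k(k-1)\epsilon^2\big)=0,$$
which gives the two terms displayed. ∎

Repulsion will be used through one bound. If $\ell$ is the distance from $\zeta$ to the nearest other zero, capped at 1, then $L\le CB/\ell$. If the two-point density is $O(s^\beta)$, then $\langle\sum_{\zeta\in D_3}\ell^{-p}\rangle$ is finite for $p<2+\beta$. When all moments of $B$ are finite, Hölder's inequality therefore gives
$$\Big\langle\sum_{\zeta\in D_3}B^qL^p\Big\rangle\le C\qquad(p<2+\beta,\ q\text{ arbitrary}).\tag{10}$$

*Proof of theorem 2.* The statement about the Ginibre function is proved after lemma 3. Take $z_0=0$. The roots $w_i$ of $P_0$ have finite mean, by lemma 1(ii). Stationarity then shows that $\langle|\log|P_z(\bar z)||\rangle$ is locally integrable, and that
$$\big\langle\log|f^{(k)}(z)/f(z)|\big\rangle=\langle\log|P_0(\bar z)|\rangle=\Big\langle\sum_{i=1}^k\log|z-\bar w_i|\Big\rangle.$$
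Applying $\nabla^2/2\pi$ proves (a).

Put $t=1/r$, and let $\nu(z)$ count the roots of $P_z$ with $|w|\ge r$. By (a), $k-\mathcal N_k(r)=\langle\nu(0)\rangle$. On a set $\Omega$ of area $|\Omega|$ we have $\int_\Omega S\le2n\sqrt{\pi|\Omega|}$, so $\{S>\lambda\}$ has area at most $4\pi n^2/\lambda^2$. With lemma 1(ii) this gives
$$\int_{D_4}\nu\le CB^2t^2,\tag{11}$$
the bound being trivial if $B\ge cr$.

Let $I_\zeta$ be the integral of $\nu$ over the points within distance 1 of $\zeta$ which have $\zeta$ as their nearest zero. At such a point $z=\zeta+u$ we have $B+S\le1/|u|+2L$. Suppose that $L\le cr$, with $c$ small. Then $\nu\ne0$ requires $|u|\le Ct$, and all points this close to $\zeta$ do have it as their nearest zero.

By (4) and (5), $P_{\zeta+u}(w)=0$ means $(w-\bar u+\partial_u)^k(uG)=0$. For $|w|\ge r$, lemma 1(iii) turns this into
$$u=b(\epsilon),\qquad w=1/\epsilon+\overline{b(\epsilon)},\qquad|\epsilon|\le2t.$$
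The map $b$ is univalent on this disk, since $|b'+k|<k$, so there is at most one such root and it is simple. Hence $I_\zeta$ is the area of the image under $b$ of the set
$$|\epsilon|\le t\,\big|1+\epsilon\overline{b(\epsilon)}\big|=t\big(1-k|\epsilon|^2+O(L|\epsilon|^3)\big).$$
This set lies between the two disks of radii $t(1-kt^2\pm CLt^3)$. The image of a disk of radius $s$ has area $\pi\sum_{m\ge1}m|b_m|^2s^{2m}$. Therefore
$$I_\zeta/\pi=k^2t^2+2k^2(|a_1|^2-k)t^4+O(L^3t^5).\tag{12}$$
At points of $D_1$ with no zero within distance 1 we have $S\le n$, so $\nu=0$ there unless $B\ge cr$.

Almost surely no zero lies on the unit circle, so (12) gives $r^2\int_{D_1}\nu\to\pi k^2\#\{\zeta\in D_1\}$. This convergence is dominated, by (11). Averaging proves (b).

For (c), stationarity allows each point to be counted at its nearest zero:
$$\langle\nu(0)\rangle=\Big\langle\sum_{\zeta\in D_1}I_\zeta/\pi\Big\rangle+O\big(\mathbb P(B\ge cr)\big).$$
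If $L\le cr$, the error in (12) is $O(L^{2+\gamma}t^{4+\gamma})$. If $L>cr$, then $I_\zeta$, by (11), and the two main terms of (12) are all $O(B^2L^{2+\gamma}t^{4+\gamma})$. Now (10) proves (6). ∎

To apply theorem 2 to a given point process we recall the field of Sodin, Wennman and Yakir (2023), with a smooth cutoff. Let the process be simple and stationary, with density $1/\pi$ and finite second moments. Suppose that its spectral measure $\mathcal S$ satisfies
$$\int_{|\xi|\le1}|\xi|^{-2}\,d\mathcal S(\xi)<\infty.\tag{13}$$
Put $V^R(z)=\sum_j\chi((z-z_j)/R)/(z-z_j)$. The difference $V^R-V^1$ has mean zero. The Fourier transform of its kernel is a multiple of $(\psi(R\xi)-\psi(\xi))/\xi$, where $\psi$ is the transform of the smooth, compactly supported function $\bar\partial\chi/u$. So $V^R-V^1$ converges in mean square as $R\to\infty$.

The limit $V$ of $V^R$ is stationary and has $\langle B^2\rangle<\infty$. It satisfies $\bar\partial V=\pi\sum\delta_{z_j}-1$, because the terms containing $\bar\partial\chi$ have mean $-1$ and variance tending to zero. Hence $V+\bar z=f'/f$ for a stationary $f$ with the given zeros.

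Under the screening relation, $\mathcal S$ has density proportional to $\int(g-1)(\cos\xi\cdot u-1)\,d^2u$. Since $\int_{|\xi|\le1}(1-\cos\xi\cdot u)|\xi|^{-2}d^2\xi\le C\log(2+|u|)$, the condition stated after theorem 2 implies (13).

We turn to finite Ginibre polynomials, for which translation invariance is lost. The zeros have joint density proportional to $\prod_{i<j}|z_i-z_j|^2e^{-\sum|z_j|^2}$, and they are determinantal (Ginibre 1965, Hough *et al* 2009). The kernel $K_N$ is the projection onto the functions $z^je^{-|z|^2/2}$ with $j<N$.

Since $K_N\le K_\infty$, the $m$-point densities are at most $\pi^{-m}$, and the two-point density $R_2$ is at most $\pi^{-2}(1-e^{-s^2})$ at separation $s$. The Chernoff bound for a Poisson variable gives
$$\big|\pi\sigma(s)-\mathbf 1_{s<\sqrt N}\big|\le e^{-(s-\sqrt N)^2}.\tag{14}$$
All derivatives of $\sigma$ are bounded uniformly in $N$. This follows from Cauchy's estimates, because $|e^{-xy}\sum_{j<N}(xy)^j/j!|\le e^{|x-\bar y|^2/2}$ for complex $x,y$.

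We also use the Poincaré inequality of Chafaï (2026, theorem 1.1) and Suzuki (2026). For a real, symmetric, smooth function $X$ of the zeros, bounded together with its gradient, it states that
$$\operatorname{Var}X\le\tfrac12\langle|\nabla X|^2\rangle.\tag{15}$$

**Lemma 2.** *For $|z_0|\le\sqrt N+x_0$, every moment of $B$ is uniformly bounded. Hence (10) holds uniformly, with $\beta=2$.*

*Proof.* The integral of $|V^1|$ over $D_6$ is at most $C$ times the number of zeros in $D_8$, whose moments are bounded. By Gauss's law and (14), $\langle V(z)\rangle=z^{-1}\int_{|w|<|z|}(\sigma-1/\pi)=O(1)$ on $D_6$. So $V-V^1$ has bounded mean.

Let $X$ be the centred real or imaginary part of $V(z)-V^1(z)$. Then $|\nabla X|^2\le C\sum_j(1+|z-z_j|)^{-4}$, which has bounded moments. Applying (15) to $X^m$ gives
$$\langle X^{2m}\rangle\le\langle X^m\rangle^2+\tfrac12m^2\langle X^{2m-2}|\nabla X|^2\rangle.$$
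Hölder's inequality and induction over $m=1,2,4,\dots$ bound all moments of $X$. Integrating over $z\in D_6$ finishes the proof. ∎

The next lemma shows that the fluctuations in (9) almost cancel on average. For a quantity $Y$ attached to each zero, define its density $[Y]$ by $\langle\sum_\zeta\varphi(\zeta)Y\rangle=\int\varphi\,[Y]$.

**Lemma 3.** *We have $[\,|a_1|^2]=\sigma+\partial\bar\partial\sigma$. Suppose also that $r=|z_0|\ge10$ and $d\ge10$, and let $Y$ be a monomial in the $a_j$ of weight $m\in\{1,2,3\}$. Then, on $D_2$, $[Y]$ is a sum of derivatives of order at most $m$ of functions which are $O(e^{-cd^2}\log r)$.*

*Proof.* Let $f_{N-1}$ be a Ginibre polynomial of degree $N-1$. By the joint density, $[Y]=\langle Yp\rangle$, where $p$ is a constant times $|f_{N-1}(\zeta)|^2e^{-|\zeta|^2}$ and $G(u)=e^{-\bar\zeta u}f_{N-1}(\zeta+u)/f_{N-1}(\zeta)$. Differentiating in $\zeta$ gives
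$$\partial^mp=m!\,a_mp,\qquad\partial\bar\partial p=(|a_1|^2-1)p,\qquad\partial(a_1^2p)=(4a_1a_2-a_1^3)p.$$
The last identity holds in the sense of distributions, since $a_1^2p$ is locally bounded and its derivative is locally integrable. The middle identity proves the first assertion.

Put $\omega_m=\sum_{z_j\ne\zeta}(\zeta-z_j)^{-m}$. Expanding $\log G$ gives $\omega_2=a_1^2-2a_2$ and $\omega_3=a_1^3-3a_1a_2+3a_3$. Therefore
$$[a_m]=\partial^m(\sigma-1/\pi)/m!,\qquad[a_1^2]=[\omega_2]+2[a_2],$$
$$[a_1a_2]=\partial[a_1^2]+[\omega_3]-3[a_3],\qquad[a_1^3]=[\omega_3]+3[a_1a_2]-3[a_3].$$
By (14), it remains to bound $[\omega_m]=\int(\zeta-w)^{-m}R_2(\zeta,w)\,d^2w$ for $m=2,3$, where $R_2=\sigma(\zeta)\sigma(w)-|K_N(\zeta,w)|^2$.

The difference $K_\infty-K_N$ is a projection kernel with diagonal $1/\pi-\sigma$. By the Cauchy–Schwarz inequality, $|K_N(\zeta,\cdot)|^2$ thus differs from $\pi^{-2}e^{-|\zeta-\cdot|^2}$ by $O(e^{-cd^2})$, both uniformly and in $L^1$. Functions of $s=|\zeta-w|$ alone contribute nothing to $[\omega_m]$. The region $s<1$ therefore contributes at most
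$$C\int_0^1s^{-2}\min(s^2,e^{-cd^2})\,ds\le Ce^{-cd^2/2}.$$

In the region $s>1$, only the term $\sigma(\zeta)\sigma(w)$ remains to be treated. Circles $|w|=\text{const}>|\zeta|+2$ contribute zero. Inside $|w|=|\zeta|+2$, we may replace $\sigma(w)$ by $1/\pi$ at a cost $O(e^{-cd^2}\log r)$. Green's formula turns the resulting integral into $\oint\bar w(\zeta-w)^{-m}dw$ over the two bounding circles, and each of these vanishes for $m\ge2$. ∎

This allows us to finish theorem 2. As $N\to\infty$ the zeros converge locally in law to the infinite Ginibre process, which satisfies (13). At fixed $z$ and $R$, the mean of $V-V^R$ tends to zero, and (15) bounds its variance by $C/R^2$. So $V$ converges in law, in $L^1_{\rm loc}$, to the stationary field. By (8), the coefficients $a_1$ converge with it. Lemma 2 passes to the limit, and (10) makes $\sum_{|\zeta|<1}|a_1|^2$ uniformly integrable. Lemma 3 then gives $\kappa=\lim\int_{|\zeta|<1}(\sigma+\partial\bar\partial\sigma)=1$.

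Expanding the bonds will determine $\rho_k$ only after smoothing. To recover its pointwise values we need to know that it is already smooth on the scale of the zero spacing.

**Lemma 4.** *Fix an integer $J$, and let $N$ be sufficiently large and $|z|\le\sqrt N+x_0$. Then the mean square of $\log|f^{(k)}(z)/f(z)|$ is $O(2+|z|)$. So are all derivatives up to order $J$ of its mean $U(z)$.*

*Proof.* Put $q_m=\sum_j(z-z_j)^{-m}$ and $y_m=q_m-\delta_{m1}\bar z$, for $m\le k$. For $\xi\in\mathbb C^k$ let
$$\Phi(\xi,z)=\Big\langle\exp\Big(i\operatorname{Re}\sum_m\xi_my_m\Big)\Big\rangle.$$

We first bound the $z$ derivatives of $\Phi$ by moving the nearby zeros along with $z$. This is the change of variables behind the Ward identities (Ameur, Hedenmalm and Makarov 2015). In $\Phi(\xi,z_0+t)$, substitute $z_j\mapsto z_j+t\chi_j$, where $\chi_j=\chi(z_j-z_0)$, and let $\mathcal J_j$ be the jacobian. The joint density is multiplied by
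$$\prod_j\mathcal J_j\,\big|e^{H(z_j+t\chi_j)-H(z_j)}\big|^2e^{|z_j-z_0|^2-|z_j-z_0+t\chi_j|^2}\prod_{i<j}\Big|1+t\,\frac{\chi_i-\chi_j}{z_i-z_j}\Big|^2,$$
and $y_m$ becomes
$$\sum_j\big(z_0-z_j+t(1-\chi_j)\big)^{-m}+\frac{(-1)^{m-1}}{(m-1)!}H^{(m)}(z_0+t)-\delta_{m1}\bar t.$$
Here all indices run over the zeros in $D_5$. The terms of $y_m$ with $z_j\in D_1$ no longer depend on $t$. So every derivative at $t=0$ of $y_m$, and of the logarithm of the multiplier, is $O(B^2)$. For fixed $N$ and small $t$ these derivatives are bounded, which justifies differentiating under the average. By lemma 2,
$$|\nabla_z^j\Phi|\le C(1+|\xi|)^j.\tag{16}$$

Next we show that $\Phi$ decays. Put $F(u)=\sum\xi_mu^{-m}$ and $\phi(w)=\operatorname{Re}F(z-w)$. By the determinantal structure, $|\Phi|=|\det\mathsf T|$, where $\mathsf T$ acts on the range of $K_N$ by
$$\mathsf T=K_Ne^{i\phi}K_N=\frac1\pi\int e^{i\phi(w)}K_N\Pi_wK_N\,d^2w.$$
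Here $\Pi_w$ is the rank-one projection onto $K_\infty(\cdot,w)$. In the trace norm, $\|K_N\Pi_wK_N\|_1=\pi\sigma(w)$ and $\|\Pi_w-\Pi_{w'}\|_1\le2|w-w'|$.

Write $|\xi|=R^{5k+3}$, with $R$ large. Tile the square $\Omega$ of side $2R$ centred at $z$ by squares of side $h\asymp R^{-3}$. The polynomial $u^{k+1}F'(u)$ has degree below $k$, and has a coefficient of modulus at least $c|\xi|$. Discard the $O(1)$ tiles on which $u=z-w$ comes within $h$ of zero or of one of its roots $u_i$.

On the other tiles $|u-u_i|\ge ch(1+|u_i|)/R$, so factorising the polynomial gives
$$|F'|\ge c|\xi|h^{k-1}R^{-2k}\ge cR^6,\qquad|F''/F'|\le C/h.$$
One integration by parts shows that the integral of $e^{i\phi}$ over such a tile is $O(hR^{-6})$. Freeze $\Pi_w$ on each tile. The part of $\mathsf T$ coming from $\Omega$ then has trace norm
$$O\big(R^2h+h^2+R^2h^{-2}\cdot hR^{-6}\big)=O(1/R).$$
The arithmetic–geometric mean inequality for the singular values gives
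$$|\Phi|\le\Big(\frac1N\int_{\mathbb C\setminus\Omega}\sigma+\frac C{NR}\Big)^N.$$

If $R\le4\sqrt N$, then $\int_\Omega\sigma\ge cR^2$, and so $|\Phi|\le Ce^{-cR^2}$. If $R>4\sqrt N$, then (14) gives $|\Phi|\le R^{-N}$ for large $N$. Thus $\Phi$ decays faster than any prescribed power of $|\xi|$, uniformly in sufficiently large $N$.

We now use the standard interpolation inequality on a unit disk,
$$\|\cdot\|_{C^j}\le C\|\cdot\|_{C^0}^{1-j/j'}\|\cdot\|_{C^{j'}}^{j/j'}\qquad(j<j').\tag{17}$$
With (16), it shows that the $z$ derivatives of $\Phi$ decay in the same sense. By Fourier inversion, $q=(q_1,\dots,q_k)$ has a probability density whose derivatives in $(q,z)$ are uniformly bounded, up to any prescribed order.

Finally, $f^{(k)}/f=Q(q)$, where $Q$ is $\pm(k-1)!\,q_k$ plus a polynomial in the other $q_m$. Put $\varrho=2+|z|$. Since $|q|\le C(\varrho+B+S(z))^k$, we have $\mathbb P(|q|>\lambda)\le C\varrho\lambda^{-1/k}$. Together with the bounded density, this gives
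$$\mathbb P(|Q|<s)\le C\varrho\lambda^{-1/k}+C\lambda^{2k-2}s^2.$$
Taking $\lambda=s^{-1/(2k)}$, these two tail bounds yield $\langle\log^2|Q|\rangle\le C\varrho$.

Split $U=\sum_{l\ge0}U_l$ according to whether $|q|\le1$ or $2^{l-1}<|q|\le2^l$. The Cauchy–Schwarz inequality gives $|U_l|\le C\varrho\,2^{-l/(2k)}$. Differentiating the density of $q$ gives $\|U_l\|_{C^{j'}}\le C\,2^{(2k+1)l}$. For $j'$ large enough, (17) yields $\|U_l\|_{C^J}\le C\varrho\,2^{-l/(4k)}$, which is summable. ∎

*Proof of theorem 1.* Since $\rho_k-\sigma=\nabla^2U/2\pi$, lemma 4 covers bounded $r$. Let $r=|z_0|$ be large and $\tau$ small. Take $\varphi$ supported in $D_1$ with $\|\varphi\|_{C^5}\le1$, and put
$$X=\sum_{f^{(k)}(\zeta')=0}\varphi(\zeta')-\sum_{f(\zeta)=0}\varphi(\zeta)=\frac1{2\pi}\int\nabla^2\varphi\,\log|f^{(k)}/f|.$$

Suppose first that $B\le r^\tau$. Let $W$ be the union of the open disks of radius $C_1r^{\tau-1}$ about the zeros, with $C_1$ large. On $D_4\setminus W$ we have $S\le Cr/C_1$, so lemma 1(ii) gives
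$$\big|f^{(k)}/(\bar z^kf)-1\big|<\tfrac12.\tag{18}$$
The components of $W$ which meet $D_3$ have diameter $O(r^{2\tau-1})$. By (18) and the argument principle, each contains equally many zeros of $f$ and of $f^{(k)}$, and $f^{(k)}$ has no other zeros in $D_3$. We pair the two sets, $\zeta\mapsto\zeta'$, within each component.

Let $T_\zeta$ be the Taylor polynomial of degree 4 in $(\epsilon,\bar\epsilon)$ of $\varphi(\zeta+b(\epsilon))-\varphi(\zeta)$, evaluated at $\epsilon=1/\bar\zeta$. There are two cases.

- If $L\le r^{1-2\tau}$, then $\zeta$ is alone in its component. By (5) and lemma 1(iii), $\zeta'=\zeta+b(1/\bar\zeta)$, and the Taylor remainder is $O(L^4r^{-5})$.
- Otherwise $\lambda=L/r^{1-2\tau}>1$. Then $\varphi(\zeta')-\varphi(\zeta)=O(r^{2\tau-1})$ and $T_\zeta=O(r^{-1}\lambda^3)$.

In both cases
$$|\varphi(\zeta')-\varphi(\zeta)-T_\zeta|\le Cr^{-5+11\tau}L^{4-\tau}.$$

By lemma 2, the event $B>r^\tau$ has probability smaller than any power of $1/r$. Its contribution is negligible by Hölder's inequality, since $\langle X^2\rangle=O(r)$ by lemma 4, and $\sum|T_\zeta|\le C\sum L^3$ has a bounded moment of order $6/5$ by (10). Using (10) once more, we obtain
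$$\int\varphi\,(\rho_k-\sigma)=\Big\langle\sum_\zeta T_\zeta\Big\rangle+O(r^{-5+11\tau}).\tag{19}$$

By (9), the terms of $T_\zeta$ are of three kinds. Put $\eta_0=r^{-2}e^{-cd^2}\log r$.

- *Terms containing a monomial of weight 1, 2 or 3 in the $a_j$ alone, or in the $\bar a_j$ alone.* These are at least quadratic in $\epsilon,\bar\epsilon$. A monomial of weight $m$ multiplies derivatives of $\varphi$ of order at most $4-m$. By lemma 3 and integration by parts, they contribute $O(\eta_0)$. If $d<10$, the same bound follows directly from (10).
- *Terms containing both the $a_j$ and their conjugates.* There is only one, namely $k^2|a_1|^2|\zeta|^{-4}\partial\bar\partial\varphi$. By lemma 3 and integration by parts, it contributes $O(r^{-6}+\eta_0)$.
- *Terms free of the $a_j$ and their conjugates.* These add up to $\varphi(\zeta-k/\bar\zeta)-\varphi(\zeta)+O(r^{-5})$, which must be integrated against $\sigma=1/\pi+(\sigma-1/\pi)$.

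The map $\zeta\mapsto\zeta-k/\bar\zeta$ has jacobian $1-k^2/|\zeta|^4$. So in the third kind of term the constant $1/\pi$ contributes $\int\varphi\,k^2/\pi|z|^4+O(r^{-5})$. The remaining part of $\sigma$ contributes
$$-k\int(\sigma-1/\pi)\Big(\frac{\partial\varphi}{\bar\zeta}+\frac{\bar\partial\varphi}{\zeta}\Big)+O(\eta_0)=\int\varphi\,\frac{k\sigma'}{|\zeta|}+O(\eta_0).$$
Thus the error $E=\rho_k-\sigma-k^2/\pi|z|^4-k\sigma'/|z|$ satisfies
$$\Big|\int\varphi E\Big|\le C(r^{-5+11\tau}+\eta_0)\|\varphi\|_{C^5}.\tag{20}$$

By lemma 4, $\|E\|_{C^J(D_1)}=O(r)$ for any prescribed $J$. In (20), take for $\varphi$ a mollifier of width $h$ about $z_0$, with integral 1 and vanishing moments of orders $1,\dots,J-1$. Then
$$|E(z_0)|\le Ch^{-7}(r^{-5+11\tau}+\eta_0)+Crh^J.$$
Choosing $h=r^{-\tau}$ and $J\ge6/\tau$, and then renaming $\tau$, proves (2).

For (3), let $\varphi$ instead be a smooth radial step, falling from 1 at radius $r-1$ to 0 at radius $r$. Cover $r-3\le|z|\le r+1$ by $O(r)$ unit disks. Outside a negligible event, $B\le r^\tau$ for all of them.

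Enlarge the disk $|z|<r-2$ by the components of $W$ which meet its boundary. By (18), the enlarged region contains exactly $k$ fewer zeros of $f^{(k)}$ than of $f$. The other zeros contributing to $X$ are paired as before. Summing the local estimates gives
$$\int\varphi\,(\rho_k-\sigma)=-\int_{r-1}^r\varphi'(s)\big[-k+(s_+^2-s^2)+2k(\pi\sigma(s)-1)\big]\,ds+O(r\eta),$$
where $s_+>0$ solves $s_+-k/s_+=s$. This equation gives $s_+^2-s^2=2k-k^2/s^2+O(s^{-4})$. Adding the integral of $(1-\varphi)(\rho_k-\sigma)$ over $r-1<|z|<r$, which is known from (2), proves (3). ∎

*Proof of theorem 3.* Let $\mathcal E=f'/f$. The argument principle and rotation invariance give $\mathcal N_1(r)=r\langle\mathcal E'(r)/\mathcal E(r)\rangle$. With $u=r-z_1$, the zero $z_1$ contributes
$$-\frac{u^{-2}}{A+1/u}=\frac1{u+1/A}-\frac1u$$
to $\mathcal E'/\mathcal E$. This is absolutely integrable over $z_1$, uniformly in $A$. Since $N\langle(z-z_1)^{-1}\rangle=M(z)$, equation (7) follows.

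Now let $N$ be large and $r\le N^{1/40}$. Of the $N-1$ zeros in $A$, condition on all but the one nearest to $r$, and let $s$ be the second-nearest distance. The nearest zero is uniform on a set of area at least $cs^2$ within distance $s$ of $r$. Its field therefore has density at most $Cs^2$. As $\langle s^2\rangle\le C$, the density of $A$ is uniformly bounded.

The function $M$ is Lipschitz, and $M(r+1/A)-M(r)=1/\bar A$ unless $|A|<2/\sqrt N$. Hence $\mathcal N_1=\langle r/A\rangle+O(r/\sqrt N)$.

Replace each zero with $|z_j-r|>\sqrt N$ by $r-z_j$. The new points are uniform in the disk of radius $\sqrt N$ about $r$. Their field $A_0$ at $r$ is rotation invariant and also has bounded density. A zero moves with probability $O(r/\sqrt N)$, and its field then changes by $O(1/\sqrt N)$. Since $\langle A\rangle=r-r/N$, independence gives
$$\langle|A-r-A_0|^2\rangle\le Cr/\sqrt N.$$

Use $|1/x-1/y|\le2|x-y|^{1/3}\min(|x|,|y|)^{-4/3}$ and Hölder's inequality with exponents $6$ and $6/5$. Averaging over the phase of $A_0$, we find
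$$\mathcal N_1(r)=\Big\langle\frac r{r+A_0}\Big\rangle+O(r^{7/6}N^{-1/12})=\mathbb P(|A_0|<r)+O(r^{7/6}N^{-1/12}).$$
In the stated range the error is $o(\min(1,r^{-2}))$.

Each of the independent summands of $A_0$ exceeds $s\ge N^{-1/2}$ in modulus with probability $1/Ns^2$. Truncated at $s$, it has variance $N^{-1}\log(Ns^2)$. Truncation at $(\log N)^{1/4}$ and Lindeberg's theorem show that $A_0/\sqrt{\log N}$ tends to a standard complex gaussian, as in Kabluchko and Seidel (2019). This gives the first limit.

For $r\ge\log N$, the probability that two summands exceed $r^{3/4}$ is at most $r^{-3}$. For fixed $\theta>0$, Bernstein's inequality shows that the smaller summands total more than $\theta r$ with probability at most $4\exp(-c_\theta r^{1/4})$. Up to $o(r^{-2})$, therefore, $\mathbb P(|A_0|\ge r)$ lies between the probabilities that the largest summand exceeds $(1\pm\theta)r$. These are asymptotic to $(1\pm\theta)^{-2}r^{-2}$, and letting $\theta\to0$ gives the second limit. ∎

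We close with some remarks.

- The proof of theorem 1 explains why the mean-field argument succeeds. Setting every $a_j$ to zero gives, for $k=1$, the bond length $1/|\zeta|$ of Dennis and Hannay. The analytic fluctuation terms average out, and the term in $|a_1|^2$ affects the density only at order $r^{-6}$.
- The term $r^{-4}$ in (6) distinguishes the two ensembles. For the caf with a zero at the origin, $a_1=\xi_2/\sqrt2\,\xi_1$ and the law is weighted by $|\xi_1|^2$, so $\kappa=1/2$. Then (6) reads $1-r^{-2}+r^{-4}$, in agreement with the exact $\mathcal N_1=r^2/(1+r^2)$. For the infinite Ginibre function this term vanishes, and $\mathcal N_1=1-r^{-2}+O(r^{-5+\tau})$. The value $\kappa=1$ is a planar form of the mean square field sum rule for plasmas (Iglesias, Lebowitz and MacGowan 1983).
- Repulsion is not needed for the integrated law in (1). By theorem 2(a), the tail of the surplus is the probability of a large field, and large fields are due to the nearest charge, as in Chandrasekhar (1943). For example, a randomly shifted lattice with independent gaussian displacements has $g(0)>0$ and satisfies (13). For independent zeros, theorem 3 shows that the tail is still present, beyond a bump which widens with $N$.
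- Under the hypotheses of theorem 2(c), equation (6) gives the density law $k^2/\pi r^4$ on average over annuli as thin as $1/r$. The pointwise law has been proved here only for Ginibre polynomials.

**References**

Ameur Y, Hedenmalm H and Makarov N 2015 Random normal matrices and Ward identities *Ann. Probab.* **43** 1157–201

Chafaï D 2026 An optimal Poincaré inequality for the complex Ginibre log-gas, arXiv:2608.19358

Chandrasekhar S 1943 Stochastic problems in physics and astronomy *Rev. Mod. Phys.* **15** 1–89

Dennis M R and Hannay J H 2003 Saddle points in the chaotic analytic function and Ginibre characteristic polynomial *J. Phys. A: Math. Gen.* **36** 3379–83

Ginibre J 1965 Statistical ensembles of complex, quaternion and real matrices *J. Math. Phys.* **6** 440–9

Hanin B 2015 Correlations and pairing between zeros and critical points of Gaussian random polynomials *Int. Math. Res. Not.* **2015** 381–421

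—— 2017 Pairing of zeros and critical points for random polynomials *Ann. Inst. H. Poincaré Probab. Stat.* **53** 1498–511

Hough J B, Krishnapur M, Peres Y and Virág B 2009 *Zeros of Gaussian Analytic Functions and Determinantal Point Processes* (American Mathematical Society)

Iglesias C A, Lebowitz J L and MacGowan D 1983 Electric microfield distributions in strongly coupled plasmas *Phys. Rev. A* **28** 1667–72

Kabluchko Z and Seidel H 2019 Distances between zeroes and critical points for random polynomials with i.i.d. zeroes *Electron. J. Probab.* **24**, arXiv:1807.02140

O'Rourke S and Williams N 2020 On the local pairing behavior of critical points and roots of random polynomials *Electron. J. Probab.* **25**, arXiv:1810.06781

Sodin M, Wennman A and Yakir O 2023 The random Weierstrass zeta function I. Existence, uniqueness, fluctuations *J. Stat. Phys.* **190**, arXiv:2210.09882

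Suzuki K 2026 Spectral gap for unlabelled Ginibre interacting Brownian motion, arXiv:2608.17437
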